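# Large deviations for uniform random graphs with arbitrary degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove non-asymptotic large deviation bounds in the cut norm for the uniform random graph with any graphical degree sequence. They hold at the optimal resolution $\sqrt{nm}$, with no error term in the exponent. We deduce the Dhara–Sen large deviation principle under a necessary and sufficient hypothesis, and its analogue for sparse graphs of diverging average degree. We also count graphs with any given degrees up to a factor $e^{O(n)}$, which proves a conjecture of Mehrdad in a stronger form.

## 1. Introduction

Let $d=(d_1,\dots,d_n)$ be graphical and put $m=\frac12\sum_i d_i$. Let $\mathcal G$ be the set of simple graphs with degrees $d$, and let $\mathbf G$ be uniform on $\mathcal G$. Let $\mathcal D$ be the set of loopless digraphs with in- and out-degrees $d$, where 2-cycles are allowed and repeated arcs are not.

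### Previous results

Chatterjee and Varadhan [5] proved the graphon large deviation principle (LDP) for dense Erdős–Rényi graphs. Dhara and Sen [6] proved it for $\mathbf G$ under the assumptions of Chatterjee, Diaconis and Sly [4]:

- the normalized degrees, including the largest and smallest, converge to a profile;
- the profile is bounded away from $0$ and $1$;
- the profile satisfies the limiting Erdős–Gallai inequalities strictly.

Their rate function is a lower semicontinuous envelope of a relative entropy, later simplified by Markering [13]. To my knowledge, [6] is still the most general graphon LDP for $\mathbf G$. The precise enumeration of Barvinok and Hartigan [1] needs a similar "tameness" assumption.

For general degrees, the strongest results I know are Mehrdad's. In [14] he proves
$$|\mathcal G|\ge |\mathcal D|^{1/2}\exp\big(-Cn\log n\,\log(2+m/n)\big)$$
and conjectures that the factor $\log n$ can be removed [14, Conjecture 1.1]. He deduces a law of large numbers in the cut norm for strictly graphical $d$ with $m\gg n\log n\log(2+m/n)$. In [15] he proves a law of large numbers for $n\ll m\ll n^2$ when the rescaled degree profile converges in $L^1$.

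### New results

Let $E=\binom{[n]}2$. Identify graphs with vectors in $\{0,1\}^E$, and set $x_{ii}=0$ for $x\in\mathbb R^E$. Define
$$\mathcal P=\Big\{x\in[0,1]^E:\sum_jx_{ij}=d_i\ \ \forall i\Big\},\qquad H(x)=\sum_{e\in E}h(x_e),$$
where $h(t)=-t\log t-(1-t)\log(1-t)$. Let $p$ be the unique maximizer of $H$ on $\mathcal P$, and put
$$I(x)=H(p)-H(x),\qquad \|x\|_\square=\tfrac12\max_{S,T\subseteq[n]}\Big|\sum_{i\in S,\,j\in T}x_{ij}\Big|,\qquad r=\sqrt{nm}.$$
For $A\subseteq\mathcal P$, write $I(A)=\inf_AI$, and let $A^t$ be the set of points of $\mathcal P$ within $\|\cdot\|_\square$-distance $t$ of some point of $A$.

**Theorem 1.** *There is an absolute constant $K$ such that, for every graphical $d$ and every $A\subseteq\mathcal P$,*
$$\mathbb P(\mathbf G\in A)\le2e^{-I(A^{Kr})},\qquad \mathbb P(\mathbf G\in A^{Kr})\ge\tfrac12e^{-I(A)}.$$

Thus, if $\tau$ is 1-Lipschitz in the cut norm and $\phi(t)=I(\{\tau\ge t\})$, then
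$$\tfrac12e^{-\phi(t+Kr)}\le\mathbb P(\tau(\mathbf G)\ge t)\le2e^{-\phi(t-Kr)}.$$
This covers moderate as well as large deviations. Together with (9) below, it gives
$$\mathbb P(\|\mathbf G-p\|_\square\ge Kr+t)\le2e^{-t^2/4m}\qquad(t>0).$$
So the law of large numbers of [14] holds whenever $m/n\to\infty$.

The radius $Kr$ is optimal up to the constant. For $k$-regular graphs with $1\le k\le(n-1)/2$, each row of $\mathbf G-p$ has Euclidean norm at least $\sqrt{k/2}$. Khintchine's inequality then gives $\|\mathbf G-p\|_\square\ge r/12$, so the lower bound fails for $A=\{p\}$ if $K<1/12$.

A *kernel* is a symmetric integrable function $W:[0,1]^2\to[0,\infty)$. It is a *graphon* if $W\le1$. We use the cut metric $\delta_\square$ and identify kernels at distance zero. Put $d_W(s)=\int_0^1W(s,t)\,dt$, and let $\mu_W$ be the law of $d_W$. Let $W_x$ be the step kernel of the matrix $(x_{ij})$. In the next two theorems, $d=d^n$ is any sequence of graphical sequences.

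**Theorem 2 (dense graphs).** *The graphons $W_{\mathbf G}$ satisfy an LDP at speed $n^2$ if and only if $\mu_n=\frac1n\sum_i\delta_{d_i/n}$ converges weakly. If the limit is $\mu$ and $\operatorname{Ent}(W)=\frac12\iint h(W)$, the rate function is*
$$J(W)=\begin{cases}\max_{\mu_U=\mu}\operatorname{Ent}(U)-\operatorname{Ent}(W),&\mu_W=\mu,\\ \infty,&\text{otherwise.}\end{cases}$$
*It is good and has a unique zero.*

This removes every assumption of [6] except convergence of the degree law. For example, it allows $0$ or $1$ in the support of $\mu$. It also allows $\mu=\frac12(\delta_{1/4}+\delta_{3/4})$, which lies on the Erdős–Gallai boundary.

**Theorem 3 (sparse graphs).** *Suppose that $m/n\to\infty$ and $\rho=2m/n^2\to0$, and that $\frac1n\sum_i\delta_{d_i/(n\rho)}$ converges weakly to a law $\nu$ of mean $1$. Then $W_{\mathbf G}/\rho$ satisfies an LDP on kernels at speed $m$. The rate function is good. It equals the mutual information*
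$$M(W)=\iint W(s,t)\log\frac{W(s,t)}{d_W(s)d_W(t)}\,ds\,dt$$
*if $\mu_W=\nu$, and is infinite otherwise.*

The cut norm does not control subgraph counts in sparse graphs, so this does not settle the sparse upper tail problem.

For $x\in[0,1]^E$, define
$$V(x)=\frac12\sum_i\log\Big(1+\sum_jx_{ij}(1-x_{ij})\Big).$$

**Theorem 4 (enumeration).** *For every graphical $d$, with absolute implied constants,*
$$\log|\mathcal G|=H(p)-V(p)+O(n)=\tfrac12\log|\mathcal D|+O(n).$$

This proves [14, Conjecture 1.1] with both logarithms removed. A lower bound of the first form is announced in [14] for a sparse range of sequences.

As in [14], we compare pairs of graphs with digraphs. Lemmas 5–9 make every step of this comparison lose only $e^{O(n)}$. Lemma 11 then absorbs all losses into the radius.

**Conventions.** $C$ denotes an absolute constant that may change from line to line. Theorems 1 and 4 are trivial if $m=0$, and deleting isolated vertices only strengthens them. So in Sections 2–5 we assume that all $d_i\ge1$. With $\eta=\sqrt{n/m}$, we then have
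$$\eta\le2,\qquad n\le2r,\qquad \eta r=\eta^2m=n.$$
Let $\mathcal F$ consist of the vectors $f_{ij}=\pm\frac12\big(1_S(i)1_T(j)+1_S(j)1_T(i)\big)$ with $S,T\subseteq[n]$. Then $\|f\|_\infty\le1$, $|\mathcal F|\le e^{2n}$, and
$$\|x\|_\square=\max_{f\in\mathcal F}\langle f,x\rangle\le\|x\|_1.$$

## 2. Point probabilities

**Lemma 5.** *For every $v\in[0,1]^E$ there is an ordering $\prec$ of $[n]$ such that*
$$\prod_i\frac{1+\sum_{j\succ i}v_{ij}}{1+\sum_jv_{ij}}\ge(3e)^{-n}.$$

*Proof.* Take independent uniform $U_i\in[0,1]$, and let $j\succ i$ if $U_j<U_i$. Fix $i$ and condition on $U_i=u$. Put $s=\sum_jv_{ij}$ and $S=\sum_{j\succ i}v_{ij}$, and let $S_j$ be $S$ with the term $j$ omitted. The events $j\succ i$ are independent with probability $u$, so
$$1\ge\mathbb E\frac S{1+S}=u\sum_jv_{ij}\,\mathbb E\frac1{1+v_{ij}+S_j}\ge\frac{us}2\,\mathbb E\frac1{1+S}.$$
Hence $\mathbb E\frac{1+s}{1+S}\le3/u$. By Jensen's inequality, the unconditional mean of $\log\frac{1+s}{1+S}$ is at most $\int_0^1\log(3/u)\,du=\log(3e)$. Sum over $i$. ∎

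**Lemma 6.** *Let $X$ have independent Bernoulli coordinates with mean $x\in[0,1]^E$. Fix integers $b_i$ and signs $\epsilon_{ij}$, not necessarily symmetric. Let $\mathcal E$ be the event that $\sum_j\epsilon_{ij}X_{ij}=b_i$ for all $i$. For every $t\in[-2,2]^E$,*
$$\mathbb E\big[e^{\langle t,X-x\rangle}1_{\mathcal E}\big]\le\exp\Big(-V(x)+Cn+4\sum_et_e^2x_e(1-x_e)\Big).$$

*Proof.* A signed sum of independent Bernoulli variables with variance $\sigma^2$ has characteristic function bounded in modulus by $e^{-\sigma^2(1-\cos u)}$. By Fourier inversion, its point probabilities are at most $C(1+\sigma^2)^{-1/2}$.

Order the vertices by Lemma 5 with $v_e=x_e(1-x_e)$. At step $i$, reveal $X_{ij}$ for $j\succ i$. Given the past, the $i$th constraint prescribes a signed sum of these fresh variables. Multiplying the resulting bounds proves the case $t=0$.

In general the left side equals $\mathbb E e^{\langle t,X-x\rangle}$ times the probability of $\mathcal E$ under the tilted product law. Call its mean $x'$. Tilting a Bernoulli variable by a parameter in $[-2,2]$ multiplies its variance by a factor in $[e^{-2},e^2]$. Hence $V(x')\ge V(x)-n$. By Taylor's formula it also follows that $\log\mathbb Ee^{\langle t,X-x\rangle}\le4\sum_et_e^2x_e(1-x_e)$. ∎

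The next lemma adapts Gurvits's capacity argument [10]. We insert Laguerre's Gaussian multiplier sequence so that the bound depends on variances.

**Lemma 7.** *Let $Z\in\mathbb Z^k$ be a finitely supported random vector with mean zero. Suppose that $\mathbb E\prod_iz_i^{Z_i}\ne0$ whenever all $\operatorname{Im}z_i>0$. With $s_i=1+\operatorname{Var}Z_i$,*
$$\mathbb P(Z=0)\ge e^{-k/2}\prod_i\big(1+\sqrt{2\pi s_i}\big)^{-1}.$$

*Proof.* Call a real Laurent polynomial *stable* if it is identically zero or has no zero with all $\operatorname{Im}z_i>0$. Multiplication by monomials and the substitution $z_i\mapsto-1/z_i$ preserve stability. For polynomials, so do differentiation, setting a variable to a real value, and limits of bounded degree [17, §2]. In particular, extracting the coefficient of $z_i^0$ preserves stability.

For a large integer $L$, the map $f\mapsto L^{-1}z_i^{1-L}\partial_i(z_i^Lf)$ preserves stability and multiplies the coefficient of $z_i^j$ by $1+j/L$. Its conjugate under $z_i\mapsto-1/z_i$ multiplies that coefficient by $1-j/L$. Apply both maps $\lfloor L^2/(2s_i)\rfloor$ times and let $L\to\infty$. This shows that multiplying the coefficient of $z_i^j$ by $e^{-j^2/(2s_i)}$, for all $j$, preserves stability.

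For stable $f=\sum_\alpha a_\alpha z^\alpha$ with all $a_\alpha\ge0$, define
$$c(f)=\inf_{z>0}\sum_\alpha a_\alpha\prod_iz_i^{\alpha_i}e^{-\alpha_i^2/(2s_i)}.$$
Fix $z_1,\dots,z_{k-1}>0$ and put
$$b_j=\sum_{\alpha:\,\alpha_k=j}a_\alpha\prod_{i<k}z_i^{\alpha_i}e^{-\alpha_i^2/(2s_i)}.$$
Then $\sum_jb_jz^j$ is stable, so it vanishes identically or has only real zeros. By Newton's inequalities, $(b_j)$ is log-concave with no internal zeros.

If $b_0>0$, some $z>0$ satisfies $b_jz^j\le b_0$ for all $j$. Therefore
$$c(f)\le b_0\sum_je^{-j^2/(2s_k)}\le\big(1+\sqrt{2\pi s_k}\big)b_0.$$
If $b_0=0$, the support of $(b_j)$ lies on one side of $0$, so $c(f)=0$. Taking the infimum over $z_1,\dots,z_{k-1}$ gives
$$c(f)\le\big(1+\sqrt{2\pi s_k}\big)\,c\big([z_k^0]f\big).$$
Iterating, $c(f)\le a_0\prod_i(1+\sqrt{2\pi s_i})$. For $f=\mathbb Ez^Z$, Jensen's inequality gives $c(f)\ge\exp(-\sum_i\operatorname{Var}Z_i/(2s_i))\ge e^{-k/2}$. ∎

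For $x\in\mathcal P$, let $\mathbf D$ be the digraph that contains each arc $i\to j$ independently with probability $x_{ij}$. Let $Z$ list the variables $\deg^+(i)-d_i$ and $d_j-\deg^-(j)$. Its generating function is a monomial times
$$\prod_{i\ne j}\big((1-x_{ij})w_j+x_{ij}z_i\big),$$
so Lemma 7 applies. Lemma 6 also applies, with $\mathbf D$ viewed as a bipartite graph on $2n$ vertices. Together they give
$$\mathbb P(\mathbf D\in\mathcal D)=e^{-2V(x)+O(n)}.\tag{1}$$

For a digraph $D$, write $N(D)_{ij}=D_{ij}+D_{ji}$. A *half* of a graph $F$ is a subgraph that contains exactly half the edges at every vertex. Let $x\in\mathcal P$, let $X$ be as in Lemma 6, and let $R$ be a uniform random subgraph of a graph $F$ on $[n]$ with at most $2m$ edges. For every $L>0$,
$$\mathbb P(X\in\mathcal G,\ \|X-x\|_\square>Lr)\le e^{-V(x)+(C-L)n},\tag{2}$$
$$\mathbb P(\mathbf D\in\mathcal D,\ \|N(\mathbf D)-2x\|_\square>Lr)\le e^{-2V(x)+(C-L)n},\tag{3}$$
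$$\mathbb P(R\text{ is a half},\ \|R-F/2\|_\square>Lr)\le e^{-V(F/2)+(C-L)n}.\tag{4}$$
In each case, apply Lemma 6 with $t=\eta f$ for $f\in\mathcal F$. The quadratic term is at most $8\eta^2m=8n$. Then use Markov's inequality with $\eta r=n$, and sum over $\mathcal F$.

## 3. Halves and parity

The double counting in the next proof follows Schrijver [16]. The main point is that a random pairing of the edges at each vertex produces Euler circuits with probability $e^{-O(n)}$.

**Lemma 8.** *Let $F$ be a simple graph on $[n]$ with even degrees $k_v$, in which every component has an even number of edges. Then a uniform random subgraph of $F$ is a half with probability at least $e^{-V(F/2)-Cn}$.*

*Proof.* A *transition system* pairs up the edges at each vertex, and so splits $F$ into closed trails. Call it *good* if the edges of each nontrivial component form a single trail. We claim that a uniform transition system is good with probability at least $(6e)^{-n}$.

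Order the vertices by Lemma 5, applied to the indicator vector of $F$, and choose their pairings in this order. At any stage, call two edges *linked* if they share an unprocessed vertex or are paired at a processed one. Initially the components of this relation are the edge sets of the components of $F$. At the end they are the trails. So the system is good if no step changes these components.

Consider the step at a vertex $v$ with $k_v>0$. Delete the links at $v$. The resulting components divide the edges at $v$ into classes. Each component has even degree at every vertex other than $v$, and hence also at $v$. So every class has even size.

Let $a\ge2$ be the size of a largest class, and call its members *free*. Fix an auxiliary pairing inside each other class. If the auxiliary pairs and the random pairs form no cycle, then every edge at $v$ is connected to the largest class, and the step changes no component.

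Suppose that $j$ auxiliary pairs remain, and reveal the random partner of a member of one of them. This closes a cycle with probability $1/(a+2j-1)$. Otherwise, contracting the revealed path leaves $j-1$ auxiliary pairs and $a$ free elements. So the probability of no cycle is
$$\prod_{j=1}^{(k_v-a)/2}\frac{a+2j-2}{a+2j-1}\ge\prod_{j=1}^{(k_v-a)/2}\frac{a+2j-2}{a+2j}=\frac a{k_v}.$$

Let $k_v^+$ be the number of later neighbours of $v$. Let $c_v$ be the number of components of the induced graph $F[\{w:w\succ v\}]$ that contain such a neighbour. Edges from $v$ to one such component lie in one class. Hence, whatever the past,
$$a\ge\frac{1+k_v^+}{1+c_v}.$$
When the vertices are inserted in reverse order, $v$ changes the number of components by $1-c_v$. Thus $\sum_vc_v\le n$, and so $\prod_v(1+c_v)\le2^n$. The system is therefore good with probability at least
$$2^{-n}\prod_v\frac{1+k_v^+}{1+k_v}\ge(6e)^{-n},$$
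as claimed.

The trails of a good system have even length. Taking alternate edges gives a half that contains one edge of every pair. A given half arises in this way from at most $\prod_v(k_v/2)!$ systems. The required probability is therefore at least
$$(6e)^{-n}2^{-|F|}\prod_v\frac{(k_v-1)!!}{(k_v/2)!}=(6e)^{-n}\prod_v2^{-k_v}\binom{k_v}{k_v/2}\ge e^{-Cn}\prod_v(1+k_v/4)^{-1/2}.$$
The last product is $e^{-V(F/2)}$. ∎

Let $\mathcal N$ be the set of $N\in\{0,1,2\}^E$ with $N/2\in\mathcal P$. The graph $F(N)=\{e:N_e=1\}$ has even degrees and an even number of edges. Call $N$ *even* if every component of $F(N)$ has an even number of edges.

The switch in the next proof is the one used in [14], and is related to the odd-cycle argument of Fulkerson, Hoffman and McAndrew [8]. We observe that it can be undone from $O(n)$ bits.

**Lemma 9.** *There is an at most $5^n$-to-one map $N\mapsto N'$ from $\mathcal N$ to its even elements such that $\|N-N'\|_1\le n$ and $F(N')$ has the same degrees as $F(N)$.*

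*Proof.* Pair up the components of $F(N)$ that have an odd number of edges. For one pair, let $(u_t)$ and $(v_t)$ be the periodic vertex sequences of Euler circuits of the two components. Both have odd periods. So the sequence $N_{u_tv_t}\in\{0,2\}$ has an odd period and cannot alternate.

Choose $t$ with $N_{u_tv_t}=N_{u_{t+1}v_{t+1}}=a$. Write $u,u',v,v'$ for $u_t,u_{t+1},v_t,v_{t+1}$, and set
$$N'_{uv}=N'_{u'v'}=1,\qquad N'_{uu'}=N'_{vv'}=a.$$
This preserves the degrees of both $N$ and $F(N)$. Graphs with even degrees have no bridges, so the two components merge into one, with an even number of edges.

Do this for every pair. The switches use disjoint quadruples of vertices, and each changes $N$ by $4$ in $\ell^1$. Hence $\|N-N'\|_1\le n$.

Label each vertex by its role: $u$, $u'$, $v$, $v'$, or unused. The quadruple of a switch is the set of used vertices in one component of $F(N')$. So $N'$ and the labels determine $N$. ∎

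## 4. Weighted enumeration

For $\theta\in\mathbb R^E$, let $x^\theta$ maximize $H(x)+\langle\theta,x\rangle$ on $\mathcal P$. Thus $x^0=p$.

Let $x=x^\theta$ and $y\in\mathcal P$. If $x_e\in\{0,1\}$, then $y_e=x_e$, since otherwise the objective would have derivative $+\infty$ in the direction $y-x$. Hence $x+t(y-x)\in\mathcal P$ for small $t$ of either sign, and the derivative at $t=0$ vanishes. With $0^0=1$, this says that
$$\prod_ex_e^{y_e}(1-x_e)^{1-y_e}=e^{-H(x)+\langle\theta,y-x\rangle}\qquad(y\in\mathcal P).\tag{5}$$

**Proposition 10.** *There is an absolute constant $C_0$ such that, for every $\theta$ and $x=x^\theta$,*
$$\sum_{G\in\mathcal G}e^{\langle\theta,G-x\rangle}\le e^{H(x)-V(x)+C_0n},\tag{6}$$
$$\sum_{G\in\mathcal G:\ \|G-x\|_\square\le C_0r}e^{\langle\theta,G-x\rangle}\ge e^{H(x)-V(x)-C_0n-n\|\theta\|_\infty}.\tag{7}$$

*Proof.* By (5), the left side of (6) is $e^{H(x)}\mathbb P(X\in\mathcal G)$, where $X$ has independent edges with mean $x$. So (6) follows from Lemma 6.

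For (7), fix a sufficiently large absolute constant $L$. By (1) and (3),
$$\mathbb P(\mathbf D\in\mathcal D,\ \|N(\mathbf D)-2x\|_\square\le Lr)\ge e^{-2V(x)-Cn}.$$
By (5) with $y=N/2$, each $D\in\mathcal D$ with $N(D)=N$ has probability $e^{-2H(x)+\langle\theta,N-2x\rangle}$. These digraphs correspond to the Eulerian orientations of $F=F(N)$. Apply Lemma 6 with mean $F/2$ and signs $\epsilon_{ij}=\operatorname{sign}(j-i)$. It bounds the number of these orientations by $e^{Cn}w(N)$, where
$$w(N)=2^{|F|}e^{-V(F/2)}.$$
Consequently,
$$\sum_{N\in\mathcal N:\ \|N-2x\|_\square\le Lr}w(N)e^{\langle\theta,N-2x\rangle}\ge e^{2H(x)-2V(x)-Cn}.$$
The weight $w(N)$ depends only on the degrees of $F(N)$. So Lemma 9 and $n\le2r$ give
$$\sum_{N\text{ even}:\ \|N-2x\|_\square\le(L+2)r}w(N)e^{\langle\theta,N-2x\rangle}\ge e^{2H(x)-2V(x)-Cn-n\|\theta\|_\infty}.$$

For each $N$ in this last sum, Lemma 8 and (4) give at least $e^{-Cn}w(N)$ halves $R$ of $F$ with $\|R-F/2\|_\square\le Lr$. Set
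$$G_\pm=N/2\pm(R-F/2).$$
Both are graphs in $\mathcal G$, within distance $(2L+1)r$ of $x$. The pair $(G_+,G_-)$ determines $(N,R)$, and
$$\langle\theta,N-2x\rangle=\langle\theta,G_+-x\rangle+\langle\theta,G_--x\rangle.$$
So if $C_0\ge2L+1$, the square of the left side of (7) is at least $e^{-Cn}$ times the last sum. Take square roots and enlarge $C_0$. ∎

**Proof of Theorem 4.** Take $\theta=0$. Proposition 10 gives the first formula. By (5), $|\mathcal D|=e^{2H(p)}\mathbb P(\mathbf D\in\mathcal D)$, so (1) gives the second. ∎

## 5. Proof of Theorem 1

### Convexity estimates

Let $x=x^\theta$ and $y\in\mathcal P$. Let $\operatorname{KL}(y\|x)$ be the relative entropy of the corresponding product Bernoulli laws. By (5),
$$\operatorname{KL}(y\|x)=I(y)-I(x)-\langle\theta,y-x\rangle.\tag{8}$$
In particular $I(y)=\operatorname{KL}(y\|p)$. Relative entropy dominates squared Hellinger distance in each coordinate, so
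$$\operatorname{KL}(y\|x)\ge\sum_e\Big[(\sqrt{y_e}-\sqrt{x_e})^2+(\sqrt{1-y_e}-\sqrt{1-x_e})^2\Big].$$
It follows that
$$\|y-x\|_1^2\le4m\operatorname{KL}(y\|x),\qquad |V(y)-V(x)|^2\le n\operatorname{KL}(y\|x).\tag{9}$$
The first inequality is Cauchy–Schwarz, using $\sum_e(\sqrt{y_e}+\sqrt{x_e})^2\le4m$. For the second, put $\sigma_i(x)^2=\sum_jx_{ij}(1-x_{ij})$. The triangle inequality gives
$$\sum_i(\sigma_i(y)-\sigma_i(x))^2\le2\sum_e\Big(\sqrt{y_e(1-y_e)}-\sqrt{x_e(1-x_e)}\Big)^2\le4\operatorname{KL}(y\|x).$$
Now use Cauchy–Schwarz and the fact that $\sigma\mapsto\frac12\log(1+\sigma^2)$ is $\frac12$-Lipschitz.

Define $\Lambda(\theta)=\max_{y\in\mathcal P}(\langle\theta,y\rangle-I(y))$, which is attained at $x^\theta$. By (8),
$$\langle\theta+g,y\rangle-I(y)=\Lambda(\theta)+\langle g,x^\theta\rangle+\langle g,y-x^\theta\rangle-\operatorname{KL}(y\|x^\theta).$$
Maximizing over $y$ and using (9), we obtain
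$$\Lambda(\theta+g)\le\Lambda(\theta)+\langle g,x^\theta\rangle+m\|g\|_\infty^2.\tag{10}$$
Optimality of $x^\theta$ and (9) also give
$$I(x^\theta)\le\langle\theta,x^\theta-p\rangle\le2\|\theta\|_\infty\sqrt{mI(x^\theta)}.$$
Thus $I(x^\theta)\le4m\|\theta\|_\infty^2$, and by (9) again,
$$|V(x^\theta)-V(p)|\le2r\|\theta\|_\infty.\tag{11}$$

### Tilts built from cuts

Let $\Theta_k=\{\eta(f_1+\dots+f_k):f_j\in\mathcal F\}$ and $\Theta_0=\{0\}$. Then $|\Theta_k|\le e^{2kn}$. There is an absolute constant $C_1$ such that, for all $k\ge0$ and $\theta\in\Theta_k$,
$$\mathbb Ee^{\langle\theta,\mathbf G-x^\theta\rangle}\le e^{-I(x^\theta)+C_1kn},\tag{12}$$
$$\mathbb P(\|\mathbf G-x^\theta\|_\square\le C_1r)\ge\tfrac12e^{-I(x^\theta)-C_1kn}.\tag{13}$$

To see this for $k\ge1$, divide (6) and (7) by $|\mathcal G|$ and use Theorem 4. Here $\|\theta\|_\infty\le k\eta\le2k$, so the right side of (11) is at most $2kn$. Also, each summand in (7) is at most $e^{k\eta C_0r}=e^{C_0kn}$.

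For $k=0$, (12) is trivial. For (13), let $X$ have mean $p$. By (5), $X$ conditioned on lying in $\mathcal G$ is uniform. By (5) and Theorem 4, $\mathbb P(X\in\mathcal G)\ge e^{-V(p)-Cn}$. Hence (13) follows from (2).

The next lemma is a penalized-likelihood version of the Frieze–Kannan decomposition [7]. The idea of penalizing by the number of terms comes from minimum description length estimation, as developed by Barron and coauthors. The second conclusion of the lemma pays for the errors in (12) and (13).

**Lemma 11.** *For every $B>0$ and $y\in\mathcal P$, there are $k\ge0$ and $\theta\in\Theta_k$ such that*
$$\|y-x^\theta\|_\square\le(B+2)r,\qquad\langle\theta,y-x^\theta\rangle\ge Bkn.$$

*Proof.* Choose $k$ and $\theta=\eta(f_1+\dots+f_k)$ to maximize
$$\langle\theta,y\rangle-\Lambda(\theta)-(B+1)kn.$$
The maximum exists, because this expression is at most $I(y)-(B+1)kn$ and each $\Theta_k$ is finite.

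Appending a term $f\in\mathcal F$ cannot increase the expression. By (10) and $m\eta^2=n$, this gives $\eta\langle f,y-x^\theta\rangle\le(B+2)n$. This is the first claim.

Deleting $f_j$ cannot increase it either. By (10),
$$-\eta\langle f_j,y-x^\theta\rangle-n+(B+1)n\le0.$$
Summing over $j$ gives the second claim. ∎

Take $B=C_1+3$ and $K=B+2+C_1$.

**Upper bound.** If $\mathbf G\in A$, Lemma 11 gives $k$ and $\theta\in\Theta_k$ with $x^\theta\in A^{Kr}$ and $\langle\theta,\mathbf G-x^\theta\rangle\ge Bkn$. A union bound over the pairs $(k,\theta)$ with $x^\theta\in A^{Kr}$, Markov's inequality and (12) give
$$\mathbb P(\mathbf G\in A)\le e^{-I(A^{Kr})}\sum_{k\ge0}e^{(2+C_1-B)kn}\le2e^{-I(A^{Kr})}.$$

**Lower bound.** Let $y\in A$, and take $k,\theta$ from Lemma 11. By (8), $I(y)\ge I(x^\theta)+Bkn$. By (13),
$$\mathbb P(\|\mathbf G-y\|_\square\le Kr)\ge\tfrac12e^{-I(x^\theta)-C_1kn}\ge\tfrac12e^{-I(y)}.$$
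Optimize over $y\in A$. ∎

## 6. The limit theorems

In the dense case put $a_n=n^2$ and $\Phi_n(x)=W_x$. In the sparse case put $a_n=m$ and $\Phi_n(x)=W_x/\rho$. In both cases,
$$\delta_\square(\Phi_n(x),\Phi_n(y))\le2\|x-y\|_\square/a_n,\qquad r=o(a_n).$$
Theorem 1 therefore gives the LDP bounds with rate function $J$ once the following two properties hold. Throughout, $x^n$ lies in the polytope $\mathcal P$ of $d^n$.

- **(L)** If $I(x^n)\le(\alpha+o(1))a_n$ along a subsequence, with $\alpha<\infty$, then a further subsequence of $\Phi_n(x^n)$ converges to some $W$ with $J(W)\le\alpha$.
- **(R)** If $J(W)<\infty$, there are $x^n$ with $\Phi_n(x^n)\to W$ and $\limsup I(x^n)/a_n\le J(W)$.

Indeed, for a closed set $\mathcal C$ and $A_n=\Phi_n^{-1}(\mathcal C)$, property (L) gives $\liminf I(A_n^{Kr})/a_n\ge\inf_{\mathcal C}J$. For an open set containing $W$, apply the lower bound of Theorem 1 to $\{x^n\}$ from (R).

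### Dense graphs

We need a fractional form of a theorem of Gishboliner [9]. The proof uses a standard bound on acyclic flows, as in Karger and Levine [11].

**Lemma 12.** *Let $y\in[0,1]^E$ have row sums $d'$, and let $\Delta=\|d-d'\|_1$. Then some $x\in\mathcal P$ satisfies $\|x-y\|_1\le2n\sqrt\Delta$.*

*Proof.* Choose $x\in\mathcal P$ minimizing $\|x-y\|_1$. Form a network on $2n$ nodes $i^\pm$. For each ordered pair $(i,j)$, add the arc $i^+\to j^-$ if $x_{ij}>y_{ij}$, and the reverse arc if $x_{ij}<y_{ij}$. Give the arc weight $|x_{ij}-y_{ij}|\le1$. The net outflow at $i^\pm$ is $\pm(d_i-d_i')$.

The network is acyclic, since moving $x$ slightly towards $y$ along a directed cycle would preserve the row sums and reduce the distance. In a topological order, the weight leaving any initial segment is at most $\Delta$.

Let the length of an arc be the distance between its ends in this order. For $t>0$, arcs longer than $t$ have total weight at most $2n\Delta/t$, and there are at most $2nt$ other arcs. Hence $2\|x-y\|_1\le2nt+2n\Delta/t$. Optimize over $t$. ∎

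**Proof of Theorem 2.** We use three standard facts. Graphon space is compact [12, Theorem 9.23]. The function $\operatorname{Ent}$ is upper semicontinuous on it [5]. The map $W\mapsto\mu_W$ is continuous for weak convergence [2, Theorem 2.16].

Suppose that $\mu_n\to\mu$. For $x\in\mathcal P$ we have $\mu_{W_x}=\mu_n$ and $\operatorname{Ent}(W_x)=H(x)/n^2$. So every subsequence of any sequence $W_{x^n}$ has a further subsequence converging to some $W$, along which
$$\mu_W=\mu,\qquad\limsup H(x^n)/n^2\le\operatorname{Ent}(W).\tag{14}$$
In particular $\{W:\mu_W=\mu\}$ is nonempty and compact, and $J$ is a well-defined good rate function.

Now let $\mu_W=\mu$. Average $W$ over the off-diagonal squares of side $1/n$ to obtain $y^n$ with $W_{y^n}\to W$ in $L^1$. Relabel $d^n$ so that it is ordered like the row sums $d'$ of $y^n$. Then $\|d-d'\|_1/n^2$ is the Wasserstein distance between two laws on $[0,1]$ that both converge to $\mu$, so it tends to zero. Lemma 12 gives $x^n$ with $\|x^n-y^n\|_1=o(n^2)$. Since $h$ is uniformly continuous,
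$$W_{x^n}\to W,\qquad H(x^n)/n^2\to\operatorname{Ent}(W).\tag{15}$$
By (14) and (15), $H(p)/n^2\to\max_{\mu_U=\mu}\operatorname{Ent}(U)$. Properties (L) and (R) follow.

If $J(W)=0$, the sequence in (15) has $I(x^n)=o(n^2)$. By (9), $\|x^n-p\|_1=o(n^2)$. Thus $W=\lim W_p$, and the zero is unique.

Conversely, suppose that an LDP holds. By compactness its rate function has a zero $W$. Every neighbourhood of $W$ then has positive probability for all large $n$. So some sequence of graphs with degrees $d^n$ converges to $W$, and therefore $\mu_n\to\mu_W$. ∎

### Sparse graphs

**Proof of Theorem 3.** Let $J$ be the stated rate function. For laws on $[0,\infty)$ of mean $1$, weak convergence to $\nu$ implies uniform integrability and convergence in Wasserstein distance, because $\nu$ also has mean $1$.

*Step 1: compactness.* Let $W_n$ be kernels of integral $1$ with $\mu_{W_n}\to\nu$ and $M(W_n)\le\alpha+o(1)$. The functions $Q_n=d_{W_n}\otimes d_{W_n}$ are uniformly integrable. For $\Omega\subseteq[0,1]^2$ and $L>1$, splitting according to whether $W_n\le LQ_n$ gives
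$$\int_\Omega W_n\le L\int_\Omega Q_n+\frac{M(W_n)+1}{\log L}.$$
So $(W_n)$ is uniformly integrable. Every uniformly integrable sequence of kernels has a $\delta_\square$-convergent subsequence [3, Appendix C].

Relabel so that this subsequence converges to $W$ in cut norm. Then $d_{W_n}\to d_W$ in $L^1$, so $\mu_W=\nu$. The relative entropy $M(W)$ is the supremum of its discretizations over dyadic grids, and each discretization is lower semicontinuous in cut norm. Hence $M(W)\le\alpha$. This argument also shows that $J$ is well defined on equivalence classes and has compact level sets.

In Steps 2 and 3 we assume that $\max_id_i=o(\sqrt m)$. Put $q_{ij}=d_id_j/(2m)$, which is then uniformly $o(1)$. For $x\in\mathcal P$,
$$M(W_x/\rho)=\frac1m\sum_ex_e\log\frac{x_e}{q_e}.\tag{16}$$

*Step 2: approximation.* Let $J(W)<\infty$. We construct $x^n$ such that
$$W_{x^n}/\rho\to W,\qquad\|x^n\|_\infty\to0,\qquad\limsup M(W_{x^n}/\rho)\le M(W).\tag{17}$$

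Write $W=u\cdot(d_W\otimes d_W)$. Replace $u$ by its conditional expectation on a dyadic grid under the probability density $d_W\otimes d_W$, with value zero on null squares. This preserves $d_W$ and does not increase $M$. The resulting kernels converge to $W$ in $L^1$, by martingale convergence. By a diagonal argument, we may therefore assume that $u$ is a dyadic step function with $\int u(s,t)d_W(t)\,dt\le1$ for every $s$.

Relabel the vertices so that the step function with values $d_i/(n\rho)$ converges to $d_W$ in $L^1$. Fix $\varepsilon\in(0,1)$, and put
$$y_{ij}=(1-\varepsilon)\,u(i/n,j/n)\,q_{ij}\qquad(i\ne j).$$
Then $W_y/\rho\to(1-\varepsilon)W$ in $L^1$. For large $n$, the deficits $b_i=d_i-\sum_jy_{ij}$ lie in $[0,d_i]$, and their sum is $(2\varepsilon+o(1))m$.

Since $\max b_i=o(m)$, we can divide the vertices into three groups whose total deficits $\beta_1,\beta_2,\beta_3$ are asymptotically equal. Put $z_{ij}=0$ within groups. For $i$ in group 1 and $j$ in group 2, put
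$$z_{ij}=b_ib_j\frac{\beta_1+\beta_2-\beta_3}{2\beta_1\beta_2},$$
and define $z$ symmetrically for the other pairs of groups. Then $z$ has row sums $b_i$, and $0\le z_e\le2q_e/\varepsilon$ for large $n$.

Thus $x=y+z$ has row sums $d$ and satisfies $x_e\le(\|u\|_\infty+2/\varepsilon)q_e=o(1)$. So $x\in\mathcal P$, and $\limsup\|W_x/\rho-W\|_1\le2\varepsilon$. Also,
$$\frac1m\sum_ey_e\log\frac{y_e}{q_e}\to(1-\varepsilon)\big(M(W)+\log(1-\varepsilon)\big)\le M(W).$$
The derivative of $t\log t$ is $1+\log t$, and $\sum_ez_e\sim\varepsilon m$. So (16) gives
$$\limsup M(W_x/\rho)\le M(W)+\varepsilon\big(1+\log(\|u\|_\infty+2/\varepsilon)\big).$$
Letting $\varepsilon\to0$ slowly proves (17).

*Step 3: the rate.* We have $t-t^2\le-(1-t)\log(1-t)\le t$ on $[0,1]$, and $\sum_ex_e\log q_e$ is constant on $\mathcal P$. By (16), there is therefore a number $\gamma_n$ such that, for all $x\in\mathcal P$,
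$$\gamma_n-m\|x\|_\infty\le H(x)+mM(W_x/\rho)\le\gamma_n.$$
Since $M\ge0$, we have $H(p)\le\gamma_n$. Now apply (17) to $g\otimes g$, where $g$ has law $\nu$. This kernel has $M=0$, so $H(p)\ge\gamma_n-o(m)$. Hence, uniformly on $\mathcal P$,
$$M(W_x/\rho)-o(1)\le I(x)/m\le M(W_x/\rho)+\|x\|_\infty.$$
Steps 1 and 2 now give (L) and (R).

*Step 4: large degrees.* In general, choose $t_n$ with $m/n\ll t_n\ll\sqrt m$. Condition on all edges that meet a vertex of degree greater than $t_n$. By uniform integrability there are $o(m)$ such edges, uniformly over all outcomes.

The remaining graph is uniform with its residual degree sequence. For every sequence of outcomes, the residual degree sequences satisfy the hypotheses with the same $\nu$. They have $(1-o(1))m$ edges and maximum degree $o(\sqrt m)$, so Steps 2 and 3 apply to them.

Restoring the deleted edges and the original normalization changes the kernel by a deterministic $o(1)$ in $L^1$. Such a change preserves an LDP with a good rate function. So the conditional laws satisfy the LDP with rate $J$ along every sequence of outcomes.

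Given a closed set, choose for each $n$ the outcome that maximizes its conditional probability. Given an open set, choose the outcome that minimizes it. This gives the unconditional bounds. ∎
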